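# The Jones Polynomials of Cables Separate Free Tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a tangle whose complement has a free fundamental group is determined by the Kauffman brackets of its cables. In particular, the Jones polynomials of closed cables classify rational tangles with any number of strings, and Vassiliev invariants coming from $sl(2)$ separate free string links. The proof reads $SL(2)$ traces off the leading coefficients of thick cables. It also bounds the order of a separating invariant linearly in terms of an intersection number.

**Contents**

1. Introduction
2. Thick cables see $SL(2)$ traces
3. Cabled brackets separate free string links
4. Corollaries

## 1. Introduction

### 1.1. The result

Let $T$ be a framed string link with $n$ strands in the cylinder $C=D^2\times[0,1]$. For a list $\mathbf k=(k_1,\dots,k_n)$ of non-negative integers, the *cable* $T^{\mathbf k}$ is obtained by replacing the $i$th strand by $k_i$ parallel copies. Its Kauffman bracket $\langle T^{\mathbf k}\rangle$ lies in a Temperley–Lieb algebra over $\mathbb Z[A^{\pm1}]$.

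The *group* of $T$ is $\pi_1(C\setminus T)$, and $T$ is called *free* if this group is free. A group is *residually free* if each of its non-trivial elements survives in some free quotient. Our goal is the following theorem.

**Theorem 1.** *Let $T$ be free, and let the group of $T'$ be residually free (for example, free). If $\langle T^{\mathbf k}\rangle=\langle T'^{\,\mathbf k}\rangle$ for all $\mathbf k$, then $T$ and $T'$ are isotopic relative to the boundary.*

Pure braids are free, and so are all rational tangles (Section 4.1). The class is much larger than these examples suggest: every string link can be made free by adding strands (Remark 4.5).

Earlier separation results concern two special cases.

- For pure braids, Vassiliev invariants separate [Ko, B1], and so do the quantum $gl(N)$ invariants, taken over all $N$ and all cablings [B2].
- Rational tangles with two strings are classified by Conway's fraction [Co], which can be read from the bracket [GK]. For three strings there are partial results using the bracket [Ca], and there is an algorithm [Kw].

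We know of no earlier classification of rational $n$-string tangles, or of free tangles, by polynomial invariants.

### 1.2. The bracket as an operator

We work in the piecewise linear category. Put
$$A=-e^{h},\qquad \delta=-A^2-A^{-2},$$
and let $V=\mathbb C^2$ have basis $v_1,v_2$.

**Fact 1** (Kauffman [Ka]). *Let*
$$M=\begin{pmatrix}0&iA\\-iA^{-1}&0\end{pmatrix}.$$
*Read tangle diagrams from bottom to top. Assign $\sum M_{ab}\,v_a\otimes v_b$ to a cup and $v_a\otimes v_b\mapsto M_{ab}$ to a cap, and let $U=\mathrm{cup}\circ\mathrm{cap}$. Assign $\check R=A+A^{-1}U$ to the crossing whose overstrand goes from lower left to upper right, and $\check R^{-1}$ to the other crossing. The result is an invariant $J$ of framed tangles which depends only on the bracket and takes stacking to composition. A split unknot with zero framing contributes the factor $\delta$.*

Let $P$ be the flip of $V\otimes V$, and write $\check R=-PR$. A direct computation gives
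$$R(v_a\otimes v_a)=e^h\,v_a\otimes v_a,\qquad R(v_1\otimes v_2)=e^{-h}\,v_1\otimes v_2,$$
$$R(v_2\otimes v_1)=e^{-h}\,v_2\otimes v_1+(e^h-e^{-3h})\,v_1\otimes v_2 .$$
Thus, in the standard basis $H,E,F$ of $sl(2)$,
$$R=1+hr+O(h^2),\qquad r=H\otimes H+4E\otimes F. \tag{1}$$
Every crossing is therefore the flip $-P$ together with a factor $R^{\pm1}$, whose first tensor slot acts on the overstrand.

At $h=0$ both crossings become $-P$, so a crossing change alters $J$ by $O(h)$. Moreover, the cups and caps become $SL(2)$-invariant.

We also need two facts from classical 3-manifold topology.

**Fact 2** (see [He, Chapters 4 and 5]).

1. *A compact, orientable, irreducible 3-manifold whose fundamental group is a non-trivial free group is a handlebody.*
2. *(Dehn's lemma.) Disjoint simple closed curves on the boundary of a 3-manifold, each null-homotopic in the manifold, bound disjoint embedded discs.*

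The *exterior* $X$ of a string link is $C$ with open tubes around the strands removed. It is irreducible: a sphere in $X$ bounds a ball in $C$, and this ball misses the strands because each strand reaches $\partial C$. So the exterior of a free string link is a handlebody.

### 1.3. Sketch of the proof

A handlebody with a given boundary is determined by the curves that bound discs in it. Suppose $c\subset\partial X$ bounds a disc. Adding $c$ to any cable of $T$ then multiplies the bracket by $\delta$. This property can be expressed in terms of the cables of $T$ alone, so the corresponding curve $c'$ has it for $T'$.

We must deduce that $c'$ is null-homotopic. To do so, cable every strand $k$ times and let $k$ grow. The terms of order $k^dh^d$ assemble into the trace of $c'$ in an arbitrary deformation of the trivial $SL(2)$ representation. This is proved in Section 2, for all string links. In a free group these traces detect every non-trivial element, and Section 3 finishes the proof with Dehn's lemma.

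**Remark 1.1.** Several ingredients have precedents.

- Testing against a curve on a surface is the method of the asymptotic faithfulness theorems of Andersen [An] and of Freedman, Walker and Wang [FWW], who work at roots of unity.
- The identification of a knot with minus a trace at $A=-1$ is due to Bullock [Bu] and to Przytycki and Sikora [PS].
- Extracting the terms of order $k^dh^d$ follows Melvin and Morton [MM].
- Habegger and Masbaum [HM] showed that the tree part of the Kontsevich integral records the longitudes of a string link. Meilhan and Suzuki [MS] studied the corresponding relation for $sl(2)$.

The proof below uses none of these theorems.

**Remark 1.2.** Theorem 1 does not decide whether quantum invariants separate all string links or all knots. Nor does it show that the uncabled bracket suffices for rational tangles.

## 2. Thick cables see $SL(2)$ traces

In this section $T$ is an arbitrary framed string link, with exterior $X$ and group $\pi$. For an integer $k\ge0$ we write $T^k$ for $T^{(k,\dots,k)}$.

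### 2.1. Two ways to evaluate a link

Let $\mathcal L(X)$ be the free $\mathbb C[[h]]$-module on the isotopy classes of framed links in $X$, including the empty link. The operator $J(T^k)$ is $\pm1$ modulo $h$, so it is invertible. For a link $K$ set
$$I_k(K)=J(T^k\cup K)\,J(T^k)^{-1}\in\operatorname{End}(V^{\otimes nk})[[h]],$$
and extend this $\mathbb C[[h]]$-linearly to $\mathcal L(X)$.

A *deformation* is a homomorphism $\rho:\pi\to SL(2,\mathbb C[[s]])$ which is trivial modulo $s$. For a link with components $K_1,\dots,K_l$ set
$$\chi_\rho(K)=\prod_j\bigl(-\operatorname{tr}\rho(K_j)\bigr).$$
This does not depend on orientations or base points. Extend $\chi_\rho$ to $\mathcal L(X)$, sending $h$ to $0$.

**Proposition 2.1.** *Let $x\in\mathcal L(X)$ and $m\geq 1$. If $I_k(x)=O(h^m)$ for every $k$, then $\chi_\rho(x)=O(s^m)$ for every deformation $\rho$.*

We first prove this for links near the top of the cylinder, and then reduce to that case.

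### 2.2. Links near the top

We may assume that $T$ is vertical in a collar of the top of $C$. Let $X_0$ be the part of $X$ in this collar. Its fundamental group $\Gamma$ is free on meridians $\mu_1,\dots,\mu_n$. We put the base point to the left of all strands, and reach the $i$th strand by passing over the preceding ones.

For a link $K\subset X_0$, the tangle $T^k\cup K$ is obtained by stacking. So $I_k(K)$ is the value of $J$ on $K$ together with $nk$ vertical strands.

The formula for $\chi_\rho$ assigns to each $x\in\mathcal L(X_0)$ a polynomial function $f_x$ on $\operatorname{Hom}(\Gamma,SL(2))=SL(2)^n$, and
$$\chi_\rho(x)=f_x\bigl(\rho(\mu_1),\dots,\rho(\mu_n)\bigr). \tag{2}$$

Given $y=(y_1,\dots,y_n)\in sl(2)^n$, let $p_i=\tfrac12+y_i\in\operatorname{End}V$, so that $\operatorname{tr}p_i=1$. Consider the power series
$$W_k(x;y)=\operatorname{tr}\bigl(I_k(x)\circ(p_1^{\otimes k}\otimes\cdots\otimes p_n^{\otimes k})\bigr)\in\mathbb C[[h]].$$

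**Lemma 2.2.** *There is an analytic map $\Phi:sl(2)^n\to SL(2)^n$, with $\Phi(0)=(1,\dots,1)$ and with invertible differential at $0$, such that the following holds for all $x\in\mathcal L(X_0)$. The coefficient of $h^d$ in $W_k(x;y)$ is a polynomial in $k$ of degree at most $d$. If $w_d(x;y)$ is its coefficient of $k^d$, then*
$$\sum_{d\ge0}w_d(x;y)\,s^d=f_x\bigl(\Phi(sy)\bigr).$$

*Proof.* It is enough to treat a single link $K$. Indeed, once the degree bound is known, multiples of $h$ contribute to neither side.

*The degree bound.* Draw $K$ together with $n$ disjoint monotone strands, using the elementary pieces of Fact 1, and replace each strand by a bundle of $k$ strands. At each crossing of $K$ with a strand of a bundle, write
$$R^{\pm1}=1+(R^{\pm1}-1),$$
and expand. In a term of this expansion, call a strand *marked* if the second summand is chosen at one or more of its crossings.

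An unmarked strand can be erased. It contributes $\operatorname{tr}p_i=1$ and one minus sign for each of its crossings with $K$, and the number of these crossings is even.

Fix a set of marked strands, with $j_i$ of them in the $i$th bundle. The total contribution of the terms with this set depends only on $(j_1,\dots,j_n)$, and it is $O(h^{j_1+\dots+j_n})$. There are $\prod_i\binom{k}{j_i}$ such sets. This proves the degree bound.

*The leading coefficient.* The coefficient of $k^dh^d$ comes only from terms with $\sum j_i=d$. In such a term every marked strand carries exactly one insertion $\pm hr$, and everything else is evaluated at $h=0$.

Taking the trace against $p_i$ along a marked strand leaves a matrix inserted on $K$. By (1), this matrix is $\pm a_i$ if $K$ passes over and $\pm b_i$ if $K$ passes under, where
$$a_i=\operatorname{tr}(Hy_i)H+4\operatorname{tr}(Fy_i)E,\qquad b_i=\operatorname{tr}(Hy_i)H+4\operatorname{tr}(Ey_i)F.$$
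Both are linear in $y_i$, and
$$a_i+b_i=4y_i. \tag{3}$$

Let $z$ be a place where $K$ crosses the $i$th bundle. Reading upward along $K$, the inserted matrix $u_z$ is as follows.

| | $K$ moves right | $K$ moves left |
|---|---|---|
| $K$ passes over | $a_i$ | $-a_i$ |
| $K$ passes under | $-b_i$ | $b_i$ |

Suppose that $j_z$ insertions are made at $z$, all on different strands. For the $i$th bundle, the number of ways to choose the strands is
$$\frac{k(k-1)\cdots(k-j_i+1)}{\prod_z j_z!},$$
where $z$ runs over the places on that bundle and $j_i=\sum_z j_z$. The leading coefficient in $k$ is $1/\prod_z j_z!$. Summing over all $j_z$ shows that $\sum_d w_ds^d$ is the value at $h=0$ of the diagram of $K$ alone, with $\exp(su_z)$ inserted at each place $z$.

*Identification with a trace.* At $h=0$ an inserted element of $SL(2)$ slides along its component through crossings, cups and caps. It is replaced by its inverse at each cup or cap. So the insertions on the $j$th component can be collected into one element $g_j$.

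A component cut open at one point acts as a scalar on $V$. Hence the value of the diagram is a constant times $\prod_j\operatorname{tr}g_j$. With no insertions the value is $(-2)^l$, where $l$ is the number of components. The value is therefore $\prod_j(-\operatorname{tr}g_j)$.

By the table, $g_j$ is the holonomy of $K_j$ under the following rule. Passing from left to right over the $i$th strand contributes $\exp(sa_i)$. Passing from left to right under it contributes $\exp(-sb_i)$. The opposite passages contribute the inverses. This rule defines a representation of $\Gamma$.

With suitable orientations of the meridians, it sends $\mu_i$ to
$$G_i^{-1}\exp(sb_i)\exp(sa_i)\,G_i,\qquad G_i=\exp(sa_{i-1})\cdots\exp(sa_1).$$
These $n$ matrices depend analytically on $sy$, and we take them as the definition of $\Phi(sy)$. By (3), the differential of $\Phi$ at $0$ is multiplication by $4$. ∎

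**Corollary 2.3.** *Proposition 2.1 holds for $x\in\mathcal L(X_0)$.*

*Proof.* The hypothesis gives $w_d(x;y)=0$ for all $y$ and all $d<m$. So $f_x\circ\Phi$ vanishes to order at least $m$ at $0$. Since $\Phi$ is a local isomorphism, $f_x$ vanishes to order at least $m$ at $(1,\dots,1)$. Now use (2). ∎

### 2.3. Moving links to the top

Call $x\in\mathcal L(X)$ *$m$-small* if $I_k(x)=O(h^m)$ for all $k$ and $\chi_\rho(x)=O(s^m)$ for all deformations $\rho$. The $m$-small elements form a submodule $\mathcal S_m$, which contains $h^m\mathcal L(X)$. We use the same notation for $\mathcal L(X_0)$ and for its image in $\mathcal L(X)$.

**Lemma 2.4.** *For every $m\ge1$ we have $\mathcal L(X)=\mathcal L(X_0)+\mathcal S_m$.*

*Proof.* It is enough to prove that
$$\mathcal L(X)=\mathcal L(X_0)+\mathcal S_m+h\mathcal L(X), \tag{4}$$
because (4) can then be substituted into itself $m$ times. We proceed in three steps.

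*Step 1. Homotopic links differ by an element of $\mathcal S_m+h\mathcal L(X)$.*

Homotopic framed links in $X$ are related by isotopies, crossing changes and framing changes. If $K_+$ and $K_-$ differ by a crossing change, with smoothings $K_0$ and $K_\infty$, then
$$K_+-K_--(A-A^{-1})(K_0-K_\infty)$$
is killed by every $I_k$. It is also killed by every $\chi_\rho$, since $h$ divides $A-A^{-1}$. A framing change multiplies $I_k$ by $(-A^3)^{\pm1}=e^{\pm3h}$, and is treated in the same way.

*Step 2. Some small elements.*

Let $\mathfrak a$ be the augmentation ideal of $\mathbb Z\pi$. The meridians normally generate $\pi$, so $\mathfrak a$ is generated as a two-sided ideal by the elements $\mu_i-1$. Hence $\mathfrak a^m$ is spanned by products
$$\gamma_0(\mu_{i_1}-1)\gamma_1\cdots(\mu_{i_m}-1)\gamma_m,\qquad \gamma_j\in\pi. \tag{5}$$

Represent (5) by an alternating sum of $2^m$ framed knots, as follows. Take a knot representing $\gamma_0\cdots\gamma_m$, with $m$ fingers reaching to the strands $i_1,\dots,i_m$. Let the tip of each finger either hook its strand or not. The $2^m$ knots agree outside $m$ small balls. We may add any fixed further components outside these balls.

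In each ball the two choices differ by passing an arc through a bundle of $k$ strands, which changes $J$ by $O(h)$. By multilinearity, $I_k$ of the alternating sum is $O(h^m)$. Since $\rho(\mu_i)-1=O(s)$, its value under $\chi_\rho$ is $O(s^m)$. So the sum is $m$-small.

*Step 3. Approximation by words in the meridians.*

The meridians generate $H_1(X)=\mathfrak a/\mathfrak a^2$. Products of $j$ factors $\mu_i-1$ therefore span $\mathfrak a^j/\mathfrak a^{j+1}$, and $\mathbb Z\Gamma\to\mathbb Z\pi/\mathfrak a^m$ is onto.

Let the components of a link $K$ represent $\gamma_1,\dots,\gamma_l\in\pi$. Write $\gamma_j=\alpha_j+\beta_j$, with $\alpha_j$ in the image of $\mathbb Z\Gamma$ and $\beta_j\in\mathfrak a^m$, and expand $\gamma_1\otimes\cdots\otimes\gamma_l$.

The term $\alpha_1\otimes\cdots\otimes\alpha_l$ is represented by an integer combination $x_0$ of links in $X_0$. Every other term has a factor in $\mathfrak a^m$, so by Step 2 these terms are represented by some $x_1\in\mathcal S_m$.

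The combination $K-x_0-x_1$ vanishes once homotopic links are identified. It is thus a sum of differences of homotopic links, and Step 1 gives (4). ∎

### 2.4. The conclusion of the proof

*Proof of Proposition 2.1.* By Lemma 2.4, write $x=x_0+x_1$ with $x_0\in\mathcal L(X_0)$ and $x_1\in\mathcal S_m$. Then $I_k(x_0)=O(h^m)$ for all $k$. Corollary 2.3 gives $\chi_\rho(x_0)=O(s^m)$, and hence $\chi_\rho(x)=O(s^m)$. ∎

## 3. Cabled brackets separate free string links

Let $T$ and $T'$ be framed string links with exteriors $X$ and $X'$. The framings identify the tubes around $T$ with those around $T'$. Together with the identity on $\partial C$, this gives a homeomorphism $\varphi:\partial X\to\partial X'$.

**Proposition 3.1.** *Suppose that $\langle T^{\mathbf k}\rangle\equiv\langle T'^{\,\mathbf k}\rangle$ modulo $h^m$ for all $\mathbf k$. If a simple closed curve $c\subset\partial X$ bounds a disc in $X$, then*
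$$\operatorname{tr}\rho(\varphi(c))=2+O(s^m)$$
*for every deformation $\rho$ of the group of $T'$.*

*Proof.* Enlarge $C$ by a collar to a cylinder $C^+$, and extend both string links vertically. Let $N$ and $N'$ be the closures of $C^+\setminus X$ and $C^+\setminus X'$. Each consists of the collar and $n$ tubes. The map $\varphi$ extends to a homeomorphism $N\to N'$ which is the identity on the collar and takes the cables of $T$ to those of $T'$.

Frame $c$ and $c'=\varphi(c)$ by the surfaces on which they lie. By an isotopy in $N$, arrange that $T^k\cup c$ meets each tube in strands parallel to the framed core, with all crossings and twists pushed into the collar. It then consists of a cable $T^{\mathbf l}$ surrounded by a tangle in the collar.

Transporting the isotopy to $N'$ shows that $T'^{\,k}\cup c'$ consists of $T'^{\,\mathbf l}$ surrounded by the same tangle. Modulo $h^m$, therefore,
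$$\langle T'^{\,k}\cup c'\rangle\equiv\langle T^k\cup c\rangle=\delta\langle T^k\rangle\equiv\delta\langle T'^{\,k}\rangle .$$
The middle equality holds because the disc makes $c$ a split unknot with zero framing.

Push $c'$ into $X'$, and apply Proposition 2.1 to $x=c'-\delta\,\emptyset\in\mathcal L(X')$. Since $\delta=-2$ at $h=0$, we have $\chi_\rho(x)=2-\operatorname{tr}\rho(c')$, and the claim follows. ∎

**Lemma 3.2.** *Let $w\neq1$ be a word of length $\ell$ in a free group. There is a deformation $\rho$ of that group for which $\operatorname{tr}\rho(w)-2$ has a non-zero coefficient in degree at most $\max(\ell,2)$.*

*Proof.* Let $g_1,g_2,\dots$ be the free generators. If $w$ is conjugate to a power of one generator, send that generator to $\exp(sH)$ and the others to $1$. The coefficient of $s^2$ is then non-zero.

Otherwise $w$ is conjugate to $g_{j_1}^{e_1}\cdots g_{j_t}^{e_t}$, where $2\le t\le\ell$, all $e_i\ne0$, and cyclically adjacent indices are distinct. Choose pairwise independent vectors $\xi_j\in V$. Send $g_j$ to $1+sN_j$, where $N_j$ is the nilpotent operator $v\mapsto\det(\xi_j,v)\,\xi_j$. Then $g_j^e$ goes to $1+esN_j$. The coefficient of $s^t$ in $\operatorname{tr}\rho(w)$ is
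$$\prod_{i\in\mathbb Z/t}e_i\det(\xi_{j_i},\xi_{j_{i+1}})\neq0 .\qquad∎$$

**Lemma 3.3.** *Let $X$ be a handlebody, and let $c_1,\dots,c_n\subset\partial X$ bound disjoint discs that cut $X$ into a ball. If every $\varphi(c_j)$ is null-homotopic in $X'$, then $T$ and $T'$ are isotopic as framed string links.*

*Proof.* By Dehn's lemma the curves $\varphi(c_j)$ bound disjoint discs in $X'$. Extend $\varphi$ over neighbourhoods of the discs.

The curves $c_j$ cut $\partial X$ into a connected planar surface. So what remains of $X'$ is bounded by a single sphere. It lies in $C$, and is therefore a ball by Alexander's theorem. Thus $\varphi$ extends to a homeomorphism $X\to X'$.

Together with the identification of the tubes, this gives a homeomorphism of $C$ which fixes $\partial C$ and takes $T$ to $T'$, framings included. By the Alexander trick, it is isotopic to the identity relative to $\partial C$. ∎

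*Proof of Theorem 1.* By Fact 2, $X$ is a handlebody. Choose curves $c_j$ as in Lemma 3.3.

Suppose that some $\varphi(c_j)$ is non-trivial in the group of $T'$. It then survives in a free quotient. Pulling back the deformation of Lemma 3.2 gives a deformation $\rho$ with $\operatorname{tr}\rho(\varphi(c_j))\ne2$. This contradicts Proposition 3.1, which holds for every $m$.

So all the $\varphi(c_j)$ are null-homotopic, and Lemma 3.3 applies. ∎

## 4. Corollaries

### 4.1. Rational tangles and the Jones polynomial

An *$n$-string tangle* is a union of $n$ disjoint arcs in a ball, joining $2n$ fixed boundary points in pairs. It is *free* if its complement has a free fundamental group. It is *rational* if its arcs can be pushed simultaneously into the boundary. Rational tangles are free.

Fix the pairing of the endpoints, and choose a homeomorphism of the ball with $C$ that places the two points of each pair one above the other. All tangles with this pairing then become string links. We give their strands the zero framing.

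A *closure* of a cable is a link obtained by joining its endpoints with disjoint arcs outside its diagram. The bracket of a closure is its Jones polynomial, up to the usual normalization.

**Corollary 4.1.** *Free $n$-string tangles with a given pairing of the endpoints are classified by the brackets of the closures of their cables. In particular, this holds for rational $n$-string tangles, for every $n$.*

*Proof.* By Theorem 1, it is enough to see that the closures determine $\langle T^{\mathbf k}\rangle$.

Gluing two crossingless matchings of $2d$ points produces at most $d$ circles, with equality exactly when the matchings are mirror images. So in the matrix of this pairing, the diagonal entries are $\delta^d$ and all other entries are lower powers of $\delta$. Its determinant is a monic polynomial in $\delta$, and the pairing is non-degenerate over $\mathbb Q(A)$. ∎

### 4.2. Vassiliev invariants

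A crossing change in $T$ alters $\langle T^{\mathbf k}\rangle$ by a multiple of $h$, and it does so locally. So the coefficient of $h^d$ in $\langle T^{\mathbf k}\rangle$ is a Vassiliev invariant of order at most $d$ of framed string links. These invariants come from $sl(2)$ and tensor powers of its defining representation.

**Corollary 4.2.** *Vassiliev invariants coming from $sl(2)$ separate free string links.*

*More precisely, let $T\ne T'$ be free. Let $\{c_j\}$ and $\{c'_j\}$ bound systems of discs cutting $X$ and $X'$ into balls. If each $\varphi(c_j)$ meets $\bigcup_i c_i'$ transversally in at most $\ell$ points, then an invariant of order at most $\max(\ell,2)$ separates $T$ from $T'$.*

*Proof.* By Lemma 3.3, some $\varphi(c_j)$ is non-trivial in $\pi_1(X')$. In the free basis dual to the discs of $X'$, it is conjugate to a word of length at most $\ell$.

By Lemma 3.2, the conclusion of Proposition 3.1 fails for $m=\max(\ell,2)+1$. So the brackets of some cables differ modulo $h^m$. ∎

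The reverse and the mirror image of a free string link are again free. This gives the following.

**Corollary 4.3.** *If a free string link differs from its reverse, or from its mirror image, then a Vassiliev invariant coming from $sl(2)$ detects the difference.* ∎

### 4.3. Spatial graphs and tunnels

Let $Y$ be an oriented handlebody, thought of as a thickened connected graph. A *framed spatial graph* is an orientation preserving embedding $\iota:Y\to S^3$, considered up to isotopy. Its *satellites* are the links $\iota(L)$, where $L$ is a framed link in $Y$.

**Corollary 4.4.** *Let $\iota$ and $\iota'$ be framed spatial graphs whose complements have free fundamental groups. If $\langle\iota(L)\rangle=\langle\iota'(L)\rangle$ for all $L\subset Y$, then $\iota$ and $\iota'$ are isotopic.*

*Proof.* Write $Y$ as a ball with 1-handles attached. After an isotopy, $\iota$ and $\iota'$ agree on the ball. Their 1-handles then form two free framed string links in the complementary ball.

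The closures of the cables of these string links are corresponding satellites. The argument of Corollary 4.1 shows that their cabled brackets agree, and Theorem 1 applies. ∎

Every knot has a system of tunnels whose union with the knot has a handlebody as its exterior. Corollary 4.4 applies to all graphs obtained in this way.

**Remark 4.5.** Similarly, the exterior of any string link contains finitely many disjoint properly embedded arcs whose removal leaves a handlebody. Slide the ends of each arc along the boundary of the exterior until one lies on the top of $C$ and the other on the bottom. The arcs then become additional strands. Thus every string link is obtained from a free one by deleting strands. In particular, every knot type occurs as a strand of a string link covered by Theorem 1.

## References

[An] J. E. Andersen, *Asymptotic faithfulness of the quantum $SU(n)$ representations of the mapping class groups*, Ann. of Math. **163** (2006).

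[B1] D. Bar-Natan, *Vassiliev homotopy string link invariants*, J. Knot Theory Ramifications **4** (1995).

[B2] D. Bar-Natan, *Vassiliev and quantum invariants of braids*, Proc. Sympos. Appl. Math. **51** (1996).

[Bu] D. Bullock, *Rings of $SL_2(\mathbb C)$-characters and the Kauffman bracket skein module*, Comment. Math. Helv. **72** (1997).

[Ca] H. Cabrera-Ibarra, *On the classification of rational 3-tangles*, J. Knot Theory Ramifications **12** (2003).

[Co] J. H. Conway, *An enumeration of knots and links, and some of their algebraic properties*, in Computational Problems in Abstract Algebra, Pergamon, 1970.

[FWW] M. H. Freedman, K. Walker and Z. Wang, *Quantum $SU(2)$ faithfully detects mapping class groups modulo center*, Geom. Topol. **6** (2002).

[GK] J. R. Goldman and L. H. Kauffman, *Rational tangles*, Adv. in Appl. Math. **18** (1997).

[HM] N. Habegger and G. Masbaum, *The Kontsevich integral and Milnor's invariants*, Topology **39** (2000).

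[He] J. Hempel, *3-Manifolds*, Ann. of Math. Studies **86**, Princeton University Press, 1976.

[Ka] L. H. Kauffman, *Knots and Physics*, World Scientific, 1991.

[Ko] T. Kohno, *Vassiliev invariants and de Rham complex on the space of knots*, Contemp. Math. **179** (1994).

[Kw] B. Kwon, *An algorithm to classify rational 3-tangles*, J. Knot Theory Ramifications **24** (2015).

[MS] J.-B. Meilhan and S. Suzuki, *The universal $sl_2$ invariant and Milnor invariants*, Internat. J. Math. **27** (2016).

[MM] P. M. Melvin and H. R. Morton, *The coloured Jones function*, Comm. Math. Phys. **169** (1995).

[PS] J. H. Przytycki and A. S. Sikora, *On skein algebras and $Sl_2(\mathbb C)$-character varieties*, Topology **39** (2000).
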